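\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\title{\bf An elementary proof of sharp regularity \\ for elliptic equations with high order singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Teixeira's two theorems on the equation
$u^\alpha|Du|^\beta\Delta u=f$: universal continuity of positive solutions, and
sharp growth of limiting solutions at the free boundary. Both follow from a
Lipschitz bound for $u^{1/\gamma}$, where $\gamma$ is the scaling exponent. We
obtain this bound by testing the equation with one explicit function. The argument
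covers the full range of exponents, needs no modulus of continuity for $f$, and
uses neither the Jensen--Ishii lemma, nor a Harnack inequality, nor an iteration.
\end{abstract}

\section{Introduction}

Elliptic equations with singular absorption appear in models of quenching,
catalysis and thin films. When the solution vanishes only on a prescribed boundary,
their study goes back to Crandall, Rabinowitz and Tartar \cite{CRT}. When it
vanishes on an unknown interior set, one has a free boundary problem, and the first
task is to find the rate at which the solution leaves that set. For minimizers of
$\int |Du|^2+u_+^t$, $0<t<1$, this was done by Phillips \cite{P}; see also Alt and
Phillips \cite{AP}.

\medskip

This paper concerns the non-variational equation
\begin{equation}\label{eq}
  u^\alpha|Du|^\beta\Delta u=f(X)\quad\text{in }\cO\subset\mathbb{R}^n,
  \qquad \beta\ge0,\quad -1-\beta<\alpha<1,
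\end{equation}
whose scaling exponent is
\begin{equation}\label{gamma}
  \gamma:=\frac{2+\beta}{1+\alpha+\beta}>1.
\end{equation}
Teixeira \cite{T} showed that bounded positive solutions are locally
equicontinuous, however small their infimum, and that their limits grow at most
like $r^\gamma$ from a free boundary point. His proof of equicontinuity applies the
Ishii--Lions method \cite{IL} to $u^{1/\gamma}$ when $\alpha>0$, and quotes the
gradient estimates of \cite{ART,IS} when $\alpha\le0$. The growth estimate has a
separate proof, in which a flatness lemma is derived from the Harnack inequality of
Imbert and Silvestre \cite{IS2} and then iterated.

\medskip

Doubling the variables for a power of the solution is a strategy already present in
the work of Ara\'ujo and Teixeira \cite{AT} on fully nonlinear equations with
$\beta=0$. In the uniformly parabolic setting, Ara\'ujo, S\'a and Urbano \cite{ASU}
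used it to prove that this power is H\"older continuous in space with every
exponent below one. Kim and Urbano \cite[Section 1]{KU} describe later work, their
reference [13], which we know through their account. It reaches a Lipschitz bound
for the power, and hence optimal growth, by two applications of the Jensen--Ishii
lemma. It also treats degenerate elliptic equations, combining that lemma with a
Hopf-type argument. The degenerate parabolic problem is solved in \cite{KU} by
Bernstein estimates, compactness and iteration.

\medskip

We prove in one step that $v=u^{1/\gamma}$ is Lipschitz, which gives both theorems
of \cite{T}. We also double the variables, and two observations make the argument
short. First, $u$ is subharmonic, and so are its mollifications. One of the two
copies of $v$ can therefore be replaced by a smooth function $w$, and the definition
of viscosity solution takes the place of the Jensen--Ishii lemma. Second, instead of
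subtracting a fixed modulus $\omega(|X-Y|)$, we compare $v(Y)$ with
\[
  w(X)\left(2e^{-\tau/w(X)}-1\right),\qquad \tau=L|X-Y|+|X|^2 .
\]
This expression measures distance in units of the height of the solution, as the
scaling of the equation suggests, so one computation deals with all scales.

In that computation $X$ moves as the mirror image of $Y$. This is the coupling by
reflection of Lindvall and Rogers \cite{LR}, which Cranston \cite{Cr} used for
gradient estimates and Porretta and Priola \cite{PP} related to the Ishii--Lions
method. Other two-point functions that are nonlinear in the values of the solution
appear in Andrews and Xiong \cite{AX}.

\medskip

The proof depends on none of the results just cited. Apart from calculus, it uses
only the classical fact that mollification preserves subharmonicity. It does rely on
the diffusion being the Laplacian, as it is in the theorems of \cite{T}. We do not
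address the fully nonlinear variants mentioned in the introduction of that paper.

\section{Assumptions and main results}

Throughout, $\cO$ is open, $\alpha$ and $\beta$ are as in \eqref{eq}, and
\begin{equation}\label{sign}
  0<f\le\Lambda\quad\text{in }\cO
\end{equation}
for a constant $\Lambda$. This is weaker than the hypothesis of \cite{T}, where $f$
is uniformly continuous and $c_0\le f\le c_0^{-1}$.

Viscosity solutions are understood in the usual sense \cite{CIL}. Thus a positive
$u\in C(\cO)$ solves \eqref{eq} if, for every $C^2$ function $\phi$, we have
$u^\alpha|D\phi|^\beta\Delta\phi\ge f$ at local maxima of $u-\phi$, and the opposite
inequality at local minima. Solutions that may vanish are defined by approximation,
as in \cite{T}.

\begin{definition}
A function $u_0\ge0$ is a \emph{limiting solution} of \eqref{eq} if it is the
locally uniform limit in $\cO$ of positive viscosity solutions $u_j$ of \eqref{eq}.
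Its zero set in $\cO$ is denoted by $\Z(u_0)$.
\end{definition}

Our first result is the Lipschitz estimate.

\begin{theorem}\label{lip}
There is a constant $C_0=C_0(n,\gamma)$ with the following property. If $u$ is a
positive viscosity solution of \eqref{eq} and $\overline{B_R(X_0)}\subset\cO$, then
for every $Y\in\cO$,
\begin{equation}\label{key}
  u(X_0)^{1/\gamma}-u(Y)^{1/\gamma}\le
  C_0\Big(\frac1R\sup_{B_R(X_0)}u^{1/\gamma}+\Lambda^{\frac1{2+\beta}}\Big)|X_0-Y|.
\end{equation}
\end{theorem}

For a subdomain $\cO'\Subset\cO$ and a bounded function $u\ge0$, put
\[
  d:=\dist(\cO',\partial\cO)=\dist(\partial\cO',\partial\cO),\qquad
  K(u):=C_0\Big(\frac{\|u\|_\infty^{1/\gamma}}{d}+\Lambda^{\frac1{2+\beta}}\Big).
\]
Letting $R\uparrow d$ in \eqref{key} and exchanging the two points, we see that
$u^{1/\gamma}$ is $K(u)$-Lipschitz in $\cO'$. As $\gamma>1$, every bounded positive
solution then satisfies
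\[
  |u(X)-u(Y)|\le\gamma\,\|u\|_\infty^{1-1/\gamma}K(u)\,|X-Y|,\qquad X,Y\in\cO'.
\]
This is the compactness theorem \cite[Theorem 1]{T}, with a linear modulus of
continuity. The next statement is the sharp growth estimate \cite[Theorem 2]{T},
with an explicit constant.

\begin{theorem}\label{main}
Let $u_0$ be a bounded limiting solution of \eqref{eq}, let $\cO'\Subset\cO$, and
let $Z\in\partial\{u_0>0\}\cap\cO'$. Then
\[
  \sup_{B_r(Z)}u_0\le K(u_0)^\gamma\, r^{\frac{2+\beta}{1+\alpha+\beta}}
  \qquad\text{whenever } 0<r<\dist(Z,\partial\cO').
\]
\end{theorem}

The same proof bounds $u_0$ by the distance to its zero set.

\begin{corollary}\label{cor}
If $u_0$ is a bounded limiting solution and $\Z(u_0)\neq\emptyset$, then
\[
  u_0(X)\le K(u_0)^\gamma\dist(X,\Z(u_0))^\gamma\qquad\text{for all }X\in\cO'.
\]
\end{corollary}

\section{Universal Lipschitz estimate}

In this section we prove Theorem \ref{lip}. Set
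\[
  k:=\gamma-1>0,\qquad Q[\psi]:=\psi\Delta\psi+k|D\psi|^2 .
\]
For a positive $C^2$ function $\psi$, the chain rule and \eqref{gamma} give
\begin{equation}\label{chain}
  \Delta(\psi^\gamma)=\gamma\psi^{\gamma-2}Q[\psi],\qquad
  (\psi^\gamma)^\alpha|D(\psi^\gamma)|^\beta\Delta(\psi^\gamma)
  =\gamma^{1+\beta}|D\psi|^\beta Q[\psi].
\end{equation}
Fix $L=L(n,\gamma)\ge2$ so large that
\begin{equation}\label{L}
  \min\{k,\tfrac12\}\,L^2-16k(L+1)-4n>1 .
\end{equation}
We prove \eqref{key} with $C_0=2L$.

\medskip

\noindent\emph{Step 1. Scaling and smoothing.}
Let $\mu$ be the quantity in the large parentheses in \eqref{key}. The function
$(R\mu)^{-\gamma}u(X_0+R\,\cdot)$ solves \eqref{eq} with right-hand side
$\mu^{-2-\beta}f(X_0+R\,\cdot)$. We may therefore assume that the ball is $B_1$,
that $u\le1$ there, and that $0<f\le1$. With $v:=u^{1/\gamma}$, we must show
\begin{equation}\label{goal}
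  v(0)-v(Y)\le 2L|Y| .
\end{equation}
This is trivial for $|Y|\ge1$.

The function $u$ is subharmonic. Indeed, if $g$ is harmonic, then $u-g$ has no
local maximum, since there the equation would give $0\ge f$. Mollifying $u$ and
subtracting small constants, we approximate it from below, uniformly on
$\overline{B_1}$, by smooth positive subharmonic functions. Write any one of them
as $w^\gamma$. By \eqref{chain},
\begin{equation}\label{w}
  0<w\le v\le1\quad\text{and}\quad w\Delta w\ge-k|Dw|^2\qquad\text{in }\overline{B_1}.
\end{equation}
Define
\[
  h(s):=2e^{-s}-1,\quad \tau(X,Y):=L|X-Y|+|X|^2,\quad
  \Phi(X,Y):=w(X)\,h\Big(\frac{\tau(X,Y)}{w(X)}\Big).
\]
We claim that
\begin{equation}\label{claim}
  \Phi(X,Y)\le v(Y)\qquad\text{for all }X,Y\in\overline{B_1}.
\end{equation}
Since $h(s)\ge1-2s$, the choice $X=0$ then gives $w(0)-2L|Y|\le v(Y)$, and
\eqref{goal} follows on letting $w\to v$.

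\medskip

\noindent\emph{Step 2. The maximum point.}
Suppose that \eqref{claim} fails. Then $\Phi(X,Y)-v(Y)$ attains a maximum
$\delta>0$ at some $(\bar X,\bar Y)\in\overline{B_1}\times\overline{B_1}$. At this
point put
\[
  s:=\tau/w(\bar X),\qquad a:=h(s),\qquad m:=1+a=-h'(s)=h''(s).
\]
As $\Phi(\bar X,\bar Y)>0$, we have $0<a\le1$, so $1<m\le2$ and
$\tau\le s<\log2<1$. Both points are therefore interior:
\[
  |\bar X|^2\le\tau<1,\qquad
  |\bar Y|\le|\bar X|+|\bar X-\bar Y|\le\tfrac12(1+\tau)<1 .
\]
They are distinct, because $\Phi(X,X)\le w(X)\le v(X)$. Let
$\eta:=(\bar X-\bar Y)/|\bar X-\bar Y|$. The condition $D_X\Phi(\bar X,\bar Y)=0$
reads $(a+sm)\,Dw(\bar X)=m\,(L\eta+2\bar X)$. Since $L\ge2$, it implies
\begin{equation}\label{first}
  \partial_\eta w(\bar X)\ge0,\qquad |Dw(\bar X)|\le\frac{m(L+2)}{a+sm}.
\end{equation}

\medskip

\noindent\emph{Step 3. The test function.}
Let $Y\mapsto Y^*$ be the reflection in the hyperplane of points equidistant from
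$\bar X$ and $\bar Y$, so that $\bar Y^*=\bar X$. For $Y$ near $\bar Y$ set
\[
  \varphi(Y):=\Phi(Y^*,Y).
\]
This function is smooth, and $\varphi-\delta$ touches $v$ from below at $\bar Y$.
Since $D_X\Phi(\bar X,\bar Y)=0$,
\begin{equation}\label{grad}
  D\varphi(\bar Y)=D_Y\Phi(\bar X,\bar Y)=mL\eta .
\end{equation}
We test the equation for $u$ with $(\varphi-\delta)^\gamma$. As $f\le1$ and
$mL\ge1$, \eqref{chain} gives $Q[\varphi-\delta]\le1$ at $\bar Y$. By \eqref{L} we
have $kL^2>1$, so this forces $\Delta\varphi(\bar Y)<0$. Hence
\begin{equation}\label{upper}
  Q[\varphi]=Q[\varphi-\delta]+\delta\Delta\varphi\le1\qquad\text{at }\bar Y.
\end{equation}

\medskip

\noindent\emph{Step 4. The contradiction.}
We now estimate $Q[\varphi](\bar Y)$ from below. Write
\[
  \varphi=W\,h(S),\qquad W(Y):=w(Y^*),\qquad S(Y):=\tau(Y^*,Y)/W(Y).
\]
All derivatives below are evaluated at $\bar Y$. The reflection reverses $\eta$, so
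$\partial_\eta W\le0$ by \eqref{first}. By \eqref{grad},
$mL=\partial_\eta\varphi=a\,\partial_\eta W-mW\partial_\eta S$, and thus
\begin{equation}\label{DS}
  W|DS|\ge L .
\end{equation}
The distance $|Y^*-Y|$ is an affine function of $Y$ near $\bar Y$, so
$\Delta(WS)=\Delta|Y^*|^2=2n$. The product rule gives
\begin{align*}
  \Delta\varphi&=\big(h(s)-sh'(s)\big)\Delta W+h'(s)\,\Delta(WS)+h''(s)\,W|DS|^2\\
  &=(a+sm)\,\Delta w(\bar X)-2nm+mW|DS|^2 .
\end{align*}
Multiply by $\varphi=aW\le1$ and use \eqref{w}, \eqref{first} and \eqref{DS}. With
$\theta:=a/(a+sm)\in(0,1]$, we get
\[
  \varphi\Delta\varphi\ge-k\theta m^2(L+2)^2-4n+aL^2 .
\]
Here $a\ge\theta/2$, because $2(a+sm)\ge a+2s\ge1$. Adding
$k|D\varphi|^2=km^2L^2$ and recalling that $1<m\le2$, we arrive at
\[
  Q[\varphi]\ge\Big((1-\theta)\,k+\frac\theta2\Big)L^2-16k(L+1)-4n .
\]
The coefficient of $L^2$ is a convex combination of $k$ and $\frac12$. Hence
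$Q[\varphi]>1$ by \eqref{L}, which contradicts \eqref{upper}. This proves
\eqref{claim}, and with it Theorem \ref{lip}. \hfill$\square$

\section{Growth along the free boundary}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Let $u_j\to u_0$ be as in the definition of a limiting solution, let $X\in\cO'$, and
let $R<d$. The convergence is uniform on $\overline{B_R(X)}$, so \eqref{key} with
$X_0=X$ passes from $u_j$ to $u_0$. Taking $Y=Z\in\Z(u_0)$ and letting
$R\uparrow d$, we obtain
\[
  u_0(X)\le K(u_0)^\gamma\,|X-Z|^\gamma\qquad\text{for all }X\in\cO',\ Z\in\Z(u_0).
\]
The infimum over $Z$ gives Corollary \ref{cor}. If
$Z\in\partial\{u_0>0\}\cap\cO'$ and $r<\dist(Z,\partial\cO')$, then $u_0(Z)=0$ and
$B_r(Z)\subset\cO'$. The supremum over $X\in B_r(Z)$ gives Theorem \ref{main}.
\end{proof}

\end{document}
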